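\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{u^{\diamond}}
\newcommand{\ua}{u^{\alpha,\eps}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\none}[1]{\|#1\|_{\ell^1}}
\newcommand{\Ginv}{\|G_I^{-1}\|_{\ell^1,\ell^1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Id}{Id}

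\title{Beyond the exact recovery condition: Optimal convex penalties
for support recovery with Tikhonov regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lorenz, Schiffler and Trede proved that Tikhonov regularization with an
$\ell^1$ penalty finds the support of a sparse solution under a noisy version
of Tropp's exact recovery condition (ERC). We extend their theorem to
penalties which are adapted to the operator, and thereby remove the ERC
without giving up convexity. For supports of bounded size, Tikhonov
regularization with a norm equivalent to the $\ell^1$ norm recovers supports
uniformly whenever any method does, and the regularization parameter only has
to exceed the noise level. For arbitrary classes of supports we characterize
the operators for which some convex penalty gives exact recovery. For the class
of all finite supports, the criterion is that every basis vector lies in the
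range of the adjoint. The penalty is the maximal length of a path of successive
least squares fits. Among all convex penalties which create no false entries at
a given noise level, it has the smallest worst-case error in every coordinate.

As an example we treat the deconvolution of $s$ separated spikes on a thin grid
of width $\Delta$, where the $\ell^1$ penalty fails. For analytic
autocorrelations, the signal-to-noise ratio needed by the best seminorm penalty
has the exact order $\Delta^{-s}$.
\end{abstract}

\section{Introduction}

Let $K:\ell^2\to\HH$ be a bounded linear operator from $\ell^2=\ell^2(\Z,\R)$
into a real Hilbert space. Its range need not be closed. We study the equation
\[
  Ku=g
\]
under the assumption that it has a solution $\us$ in the space $\ell^0$ of
finitely supported sequences. The available data are $g^\eps=K\us+\eta$ with
$\norm{\eta}\le\eps$, and $\us$ is approximated by a minimizer $\ua$ of
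\begin{equation}\label{eq:T}
  T_\alpha(u)=\tfrac12\norm{Ku-g^\eps}^2+\alpha\Phi(u)
\end{equation}
with a convex penalty $\Phi$. One speaks of \emph{exact recovery} if
$\supp\ua=\supp\us$.

The customary penalty is the $\ell^1$ norm~\cite{DDD}. Building on work of
Fuchs~\cite{Fuchs} and Tropp~\cite{Tropp}, Lorenz, Schiffler and
Trede~\cite{LST} gave a condition, the $\eps$ERC, under which an explicit
interval of parameters $\alpha$ leads to exact recovery. Conditions of this
type restrict the correlations between the vectors $Ke_j$, and they remain
restrictive as the noise tends to zero. They are essentially necessary for the
$\ell^1$ norm~\cite{ZY,Wainwright}, and they are violated in such a basic
problem as deconvolution on a thin grid~\cite{DP}. The known remedies use a
nonconvex penalty~\cite{LW}, a second stage~\cite{Zou,MY} or a modified
discrepancy term~\cite{JR}.

We ask what the functional~\eqref{eq:T} itself can achieve if the convex penalty
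may depend on $K$ and on a class of possible supports, such as all sets with at
most $s$ elements or all finite sets. It may not depend on the data or on the
true support. Our answer has four parts.
\begin{enumerate}
\item For supports of bounded size, the ERC can be replaced by the requirement
that $K$ is bounded below, by any positive constant, on differences of
admissible vectors. The penalty is an equivalent norm on $\ell^1$
(theorem~\ref{thm:uniform}). Without this requirement no method recovers
supports uniformly (proposition~\ref{prop:anymethod}).
\item For an arbitrary class, an angle condition is necessary and sufficient for
the existence of a convex penalty with exact recovery at small noise
(theorems~\ref{thm:general} and~\ref{thm:char}).
\item For a given noise level we identify the best convex penalty among those
which create no false entries, together with its exact worst-case error
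(theorem~\ref{thm:optimal}).
\item For deconvolution on thin grids we determine the order of this error
(theorem~\ref{thm:grid}).
\end{enumerate}
The theorem of~\cite{LST} is, with the same constants, the case
$\Phi=\none{\cdot}$ of theorem~\ref{thm:basic}. We also show that for injective
operators and a priori parameters those constants are sharp
(corollary~\ref{cor:sharp}), so that the change of penalty cannot be avoided.
The new penalty is in general expensive to evaluate, and we make no claim about
efficient algorithms.

Section~\ref{sec:functional} fixes the notation, and section~\ref{sec:known}
describes earlier work. The penalty is constructed in section~\ref{sec:main},
where the recovery theorems are proved. Their converses, and the link to a
range condition from the theory of convergence rates, follow in
section~\ref{sec:relations}. Section~\ref{sec:application} is devoted to
deconvolution, and section~\ref{sec:conclusion} names some remaining questions.

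\section{The Tikhonov functional with a convex penalty}\label{sec:functional}

As in~\cite{LST}, we assume throughout that $K$ has the \emph{finite basis
injectivity} (FBI) property, that is, $K$ is injective on $\ell^0$. For a finite
set $I\subset\Z$ let
\[
  X_I=\spa\{e_i: i\in I\},\qquad V_I=KX_I,
\]
and let $P_I$ and $\Pi_I$ be the orthogonal projections onto $X_I$ and $V_I$.
The operator
\[
  Q_I=(KP_I)^\dagger K:\ell^2\to X_I
\]
replaces $u$ by the least squares fit to $Ku$ with support in $I$. Thus
$KQ_I=\Pi_IK$ and $Q_\emptyset=0$. We regard $G_I=P_IK^*KP_I$ as an operator on
$X_I$ and put $z_{I,i}=G_I^{-1}e_i$ for $i\in I$. Then
\begin{equation}\label{eq:z}
  \ip{Kx}{Kz_{I,i}}=x_i\quad(x\in X_I),\qquad
  \norm{Kz_{I,i}}^2=(G_I^{-1})_{ii},\qquad
  \max_{i\in I}\none{z_{I,i}}=\Ginv .
\end{equation}

We measure the noise in two ways, each paired with a functional $p$:
\begin{align*}
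  \text{(N1)}\qquad |\eta|&=\sup_{j\in\Z}|\ip{\eta}{Ke_j}|, & p(v)&=\none{v},\\
  \text{(N2)}\qquad |\eta|&=\norm{\eta}, & p(v)&=\norm{Kv}.
\end{align*}
The first is the one in the $\eps$ERC. In both models
$|\ip{\eta}{Kv}|\le|\eta|\,p(v)$ whenever $p(v)<\infty$. An upper bound for
$|\eta|$ is denoted by $\delta$.

A \emph{penalty} is a convex function $\Phi:\ell^0\to\R$. By the FBI property,
$T_\alpha$ is strictly convex on $\ell^0$. Its minimizer over $\ell^0$, if there
is one, is called $\ua$. The penalties we construct are \emph{extended
seminorms}: subadditive, absolutely homogeneous maps $\ell^2\to[0,\infty]$ which
are finite on $\ell^0$. For these, $\ua$ will also minimize $T_\alpha$ over
$\ell^2$. The negative results only use values on $\ell^0$, so they apply to
every extension of $\Phi$.

\begin{proposition}[Optimality condition]
Let $X\subset\ell^0$ be a subspace. Then $y\in X$ minimizes $T_\alpha$ over $X$
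if and only if
\begin{equation}\label{eq:opt}
  \alpha\Phi(y+v)\ge\alpha\Phi(y)+\ip{g^\eps-Ky}{Kv}\qquad\text{for all }v\in X.
\end{equation}
Moreover, if $\us\in X_I$, then for every $u$ and $v=u-Q_Iu$,
\begin{equation}\label{eq:split}
  T_\alpha(u)-T_\alpha(Q_Iu)
  =\tfrac12\norm{Kv}^2-\ip{\eta}{Kv}+\alpha\big(\Phi(u)-\Phi(Q_Iu)\big).
\end{equation}
\end{proposition}

\begin{proof}
Sufficiency of~\eqref{eq:opt} follows by expanding the square. For necessity,
use convexity of $\Phi$ in $T_\alpha(y+tv)\ge T_\alpha(y)$, divide by $t$ and let
$t\downarrow0$. For~\eqref{eq:split}, expand the square and note that $Kv$ is
orthogonal to $KQ_Iu-K\us\in V_I$.
\end{proof}

Prior knowledge about the support is expressed as follows.

\begin{definition}
A \emph{support class} is a family $\cI$ of finite subsets of $\Z$ which
contains all singletons and is closed under taking subsets. We write
$\Sigma=\{u:\supp u\in\cI\}$. A method \emph{recovers $\cI$ at the levels
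$(\delta,m)$} if it returns a vector with the support of $\us$ whenever
$|\eta|\le\delta$, $\us\in\Sigma$, and all nonzero entries of $\us$ have modulus
at least $m$. It recovers $\cI$ \emph{uniformly} if this holds for some
$\delta,m>0$.
\end{definition}

\section{Known results on exact recovery}\label{sec:known}

Put $\theta_I=\sup_{j\notin I}\none{Q_Ie_j}$. Tropp's ERC~\cite{Tropp} is the
inequality $\theta_I<1$. The result which we are going to extend reads as
follows.

\begin{theorem}[{\cite[section 4]{LST}}]\label{thm:LST}
Let $\Phi=\none{\cdot}$, $I=\supp\us$, $m=\min_{i\in I}|\us_i|$, and let
$\delta=|\eta|$ in the model \textup{(N1)}. If the $\eps$ERC
\begin{equation}\label{eq:eERC}
  \theta_I<1-2\,\frac{\delta}{m}\,\Ginv
\end{equation}
holds, then there are parameters with
\begin{equation}\label{eq:LSTrule}
  \frac{1+\theta_I}{1-\theta_I}\,\delta<\alpha<\frac{m}{\Ginv}-\delta,
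\end{equation}
and each of them gives $\supp\ua=I$.
\end{theorem}

For a fixed sign pattern, the ERC can be weakened to the condition of
Fuchs~\cite{Fuchs}, known in statistics as the irrepresentable
condition~\cite{ZY,Wainwright}. Requiring it for all signs gives back the ERC.
Vaiter, Peyr\'e and Fadili~\cite{VPF} found the corresponding sufficient and
almost necessary condition for partly smooth convex penalties in finite
dimensions. These criteria test a given penalty at a given vector. They do not
say whether one penalty can pass the test at all sparse vectors.

Traonmilin, Gribonval and Vaiter~\cite{TGV} do optimize over convex penalties,
but for noiseless recovery and independently of the operator. An earlier norm
which depends on the operator is the trace Lasso~\cite{GOB}. Lower bounds for
large families of convex penalties are given in~\cite{Bellec,CM,TYR}; they
concern prediction or estimation errors under random noise. We are not aware of
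an earlier characterization of the operators which admit exact recovery with
some convex penalty.

Several of our tools have precedents in other fields. Penalties which do not
increase under prescribed orthogonal projections are called orthomonotone in
the theory of representer theorems~\cite{AD}, and inequality~\eqref{eq:RI} below
is a quantitative form of this property. Defining a norm by a supremum over
products of operators goes back to Rota and Strang~\cite{RS}, and auxiliary
functions were used to control products of projections in~\cite{KKM}. The
closest result is due to G\"unt\"urk and Thao~\cite{GT}. They proved that for
finitely many subspaces satisfying an angle condition, every path of successive
projections has length at most a constant times the norm of its starting point.
For a finite family of supports this implies that the functional~\eqref{eq:R}
is finite on $\ell^0$. Their bound grows with the number of subspaces. We need
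infinitely many subspaces and obtain our bounds from a different argument,
lemma~\ref{lem:key}.

\section{Beyond the ERC: exact recovery with adapted penalties}\label{sec:main}

We first isolate the property of the penalty on which exact recovery rests.

\begin{definition}
Let $I$ be finite and $\kappa>0$. A functional $\Phi$ satisfies the
\emph{refitting inequality} for $(I,\kappa)$ if, for all $u$,
\begin{equation}\label{eq:RI}
  \Phi(u)\ge\Phi(Q_Iu)+\kappa\,p(u-Q_Iu).
\end{equation}
\end{definition}

\begin{theorem}[Lower bound on $\alpha$ and error estimate]\label{thm:basic}
Let $\Phi$ be an extended seminorm which satisfies~\eqref{eq:RI}. Let
$\us\in X_I$, $|\eta|\le\delta$, $\alpha>0$ and $\alpha\kappa\ge\delta$. Then
$\ua$ exists, minimizes $T_\alpha$ over $\ell^2$, is supported in $I$, and
\begin{equation}\label{eq:error}
  |\ua_i-\us_i|\le\delta\,p(z_{I,i})+\alpha\,\Phi(z_{I,i})\qquad(i\in I).
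\end{equation}
It is the only minimizer in $\ell^2$ if $K$ is injective, and also in the model
\textup{(N1)} if $\alpha\kappa>\delta$. If $|\us_i|$ exceeds the right-hand side
of~\eqref{eq:error} for all $i\in I$, then $\ua$ has the support and the signs
of $\us$.
\end{theorem}

\begin{proof}
On $X_I$ the functional $T_\alpha$ is continuous, coercive and strictly convex,
so it has a unique minimizer $y$ there. Let $\Phi(u)<\infty$ and $v=u-Q_Iu$.
Then $p(v)<\infty$, and~\eqref{eq:split} and~\eqref{eq:RI} give
\[
  T_\alpha(u)\ge T_\alpha(Q_Iu)+\tfrac12\norm{Kv}^2+(\alpha\kappa-\delta)p(v)
  \ge T_\alpha(y).
\]
Hence $y=\ua$ is a minimizer over $\ell^2$. In the two cases named in the
theorem, equality forces $v=0$ and then $u=y$. Next let $z=z_{I,i}$.
Condition~\eqref{eq:opt} with $v=\pm z$ and subadditivity yield
$|\ip{Ky-g^\eps}{Kz}|\le\alpha\Phi(z)$. By~\eqref{eq:z},
\[
  y_i-\us_i=\ip{Ky-g^\eps}{Kz}+\ip{\eta}{Kz},
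\]
which proves~\eqref{eq:error} and with it the last statement.
\end{proof}

\begin{proposition}\label{prop:l1}
In the model \textup{(N1)}, the $\ell^1$ norm satisfies the refitting inequality
for $(I,\kappa)$ if and only if $\kappa(1+\theta_I)\le1-\theta_I$.
\end{proposition}

\begin{proof}
For $u=e_j$ with $j\notin I$, inequality~\eqref{eq:RI} says
$1\ge\none{Q_Ie_j}+\kappa(1+\none{Q_Ie_j})$. This shows necessity. Conversely,
let $u\in\ell^1$ and $u'=u-P_Iu$. Since $Q_Iu=P_Iu+Q_Iu'$, we have
$\none{Q_Iu}\le\none{P_Iu}+\theta_I\none{u'}$ and
$\none{u-Q_Iu}\le(1+\theta_I)\none{u'}$, and~\eqref{eq:RI} follows.
\end{proof}

With $\kappa=(1-\theta_I)/(1+\theta_I)$, theorem~\ref{thm:basic} therefore
contains theorem~\ref{thm:LST}. We now look for one penalty which
satisfies~\eqref{eq:RI} for all members of a support class. There is a canonical
candidate.

\begin{definition}
Let $\cI$ be a support class and let $\kappa=(\kappa_I)_{I\in\cI}$ be positive
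weights. The \emph{refitting length} of $u\in\ell^2$ is
\begin{equation}\label{eq:R}
  R_\kappa(u)=\sup\Big\{\sum_{k=1}^n\kappa_{I_k}\,p(u^{k-1}-u^k):\
  n\ge1,\ I_1,\dots,I_n\in\cI,\ u^0=u,\ u^k=Q_{I_k}u^{k-1}\Big\}.
\end{equation}
If all weights equal $1$ we write $R$.
\end{definition}

\begin{proposition}\label{prop:R}
The functional $R_\kappa$ is subadditive, absolutely homogeneous and weakly lower
semicontinuous, and $R_\kappa\ge\kappa_\emptyset\,p$. It is the smallest
nonnegative functional which satisfies the refitting inequality for all pairs
$(I,\kappa_I)$, $I\in\cI$. The last statement also holds for functionals on
$\ell^0$.
\end{proposition}

\begin{proof}
Every summand in~\eqref{eq:R} is a multiple of $p$ composed with a bounded linear
operator. The first three properties of $p$ pass to sums and suprema of such
terms. The choice $n=1$, $I_1=\emptyset$ gives the lower bound. Putting $I$ in
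front of an arbitrary sequence $I_1,\dots,I_n$ proves~\eqref{eq:RI}. If
$\Phi\ge0$ satisfies all these inequalities, their repeated application shows
that $\Phi(u)$ is at least $\Phi(u^n)$ plus the sum in~\eqref{eq:R}.
\end{proof}

If the vectors $Ke_j$ are orthogonal, propositions~\ref{prop:l1}
and~\ref{prop:R} show that $R$ is the $\ell^1$ norm in the model (N1). In general
the difficulty is to prove that $R_\kappa$ is finite. This depends on the angles
between the spaces $V_I$.

\begin{definition}
For $J\in\cI$ let $\sigma_J$ be the largest number in $[0,1]$ such that
\[
  \dist(x,V_I)\ge\sigma_J\dist(x,V_{I\cap J})
  \qquad\text{for all }x\in V_J\text{ and all }I\in\cI .
\]
The \emph{angle condition} holds if $\sigma_J>0$ for every $J\in\cI$.
\end{definition}

\begin{lemma}\label{lem:key}
Consider the model \textup{(N2)}. Let $0<\kappa_J\le1$ and
$0\le d_J\le d:=d_\emptyset$ for $J\in\cI$. Assume that for all $I,J\in\cI$ with
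$J\not\subset I$,
\begin{equation}\label{eq:key}
  \sqrt{d_J^2+\kappa_I^2}\le
  \max\Big\{d_I,\ \sigma_J\,d_{I\cap J}-\sqrt{1-\sigma_J^2}\;\kappa_I\Big\}.
\end{equation}
Then $R_\kappa(u)\le d\,\norm{Ku}$ for $u\in\Sigma$, and
$R_\kappa(u)\le\sqrt{1+d^2}\,\norm{Ku}$ for all $u\in\ell^2$.
\end{lemma}

\begin{proof}
The set
\[
  B=\{w\in\HH:\ \norm{\Pi_Jw}^2\le d^2-d_J^2\text{ for all }J\in\cI\}
\]
contains $0$. We claim that it has the invariance property
\begin{equation}\label{eq:inv}
  w\in B,\quad I\in\cI,\quad v\perp V_I,\quad\norm{v}\le\kappa_I
  \qquad\Longrightarrow\qquad \tilde w:=\Pi_Iw+v\in B .
\end{equation}
If $J\subset I$, then $\Pi_J\tilde w=\Pi_Jw$, and the constraint for $J$ holds.
Let $J\not\subset I$ and put
\[
  L=I\cap J,\qquad c=\sqrt{1-\sigma_J^2},\qquad
  a=\sqrt{d^2-\norm{\Pi_Iw}^2},\qquad b=\norm{(\Pi_I-\Pi_L)w}.
\]
The constraints for $I$ and $L$ state that $a\ge d_I$ and
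$a^2+b^2=d^2-\norm{\Pi_Lw}^2\ge d_L^2$.

Let $x\in V_J$ be a unit vector orthogonal to $V_L$. Then
$t:=\dist(x,V_I)\ge\sigma_J$ and
\[
  |\ip{x}{\tilde w}|=|\ip{\Pi_Ix}{(\Pi_I-\Pi_L)w}+\ip{x-\Pi_Ix}{v}|
  \le\sqrt{1-t^2}\,b+t\kappa_I .
\]
With $\beta=\max\{0,\sigma_Jb-c\kappa_I\}$ it follows that
\[
  \ip{x}{\tilde w}^2\le b^2+\kappa_I^2-\big(tb-\sqrt{1-t^2}\,\kappa_I\big)^2
  \le b^2+\kappa_I^2-\beta^2 .
\]
Since $\Pi_L\tilde w=\Pi_Lw$, we have
$\norm{\Pi_J\tilde w}^2=\norm{\Pi_Lw}^2+\sup_x\ip{x}{\tilde w}^2$, and thus
\[
  d^2-\norm{\Pi_J\tilde w}^2\ge a^2+\beta^2-\kappa_I^2 .
\]
Clearly $\sqrt{a^2+\beta^2}\ge d_I$. The points $(a,\beta)$ and $(a,\sigma_Jb)$
of the plane have distance at most $c\kappa_I$, so that also
\[
  \sqrt{a^2+\beta^2}\ge\sigma_J\sqrt{a^2+b^2}-c\kappa_I\ge\sigma_Jd_L-c\kappa_I .
\]
By~\eqref{eq:key} we obtain $d^2-\norm{\Pi_J\tilde w}^2\ge d_J^2$, which
proves~\eqref{eq:inv}.

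Now define
\begin{equation}\label{eq:PhiB}
  \Phi_B(u)=\sup_{w\in B}\ip{w}{Ku}\ge0 .
\end{equation}
For $w$ and $v$ as in~\eqref{eq:inv} we get
$\Phi_B(u)\ge\ip{w}{KQ_Iu}+\ip{v}{K(u-Q_Iu)}$. Taking suprema shows that $\Phi_B$
satisfies the refitting inequality for $(I,\kappa_I)$. Hence
$R_\kappa\le\Phi_B$. If $u\in X_J$ with $J\in\cI$, then
$\ip{w}{Ku}=\ip{\Pi_Jw}{Ku}\le d\,\norm{Ku}$ for $w\in B$. This is the first
bound. For arbitrary $u$, a sum in~\eqref{eq:R} with $I_1=I$ is therefore at most
$\norm{(\Id-\Pi_I)Ku}+d\,\norm{\Pi_IKu}\le\sqrt{1+d^2}\,\norm{Ku}$.
\end{proof}

The right-hand side of~\eqref{eq:key} is nondecreasing in $\sigma_J$, so it is
enough to verify the condition with lower bounds for these numbers. Our first
application needs no bound on the size of the supports and includes compact
operators.

\begin{theorem}[Exact recovery under the angle condition]\label{thm:general}
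Let the angle condition hold, consider the model \textup{(N2)}, and define
\[
  \kappa_\emptyset=1,\qquad
  \kappa_J=\frac{\sigma_J}{2}\,\min_{L\subsetneq J}\kappa_L .
\]
Then $\norm{Ku}\le R_\kappa(u)\le\sqrt5\,\norm{Ku}$ for all $u\in\ell^2$. For
$\Phi=R_\kappa$ and every $\us\in\Sigma$ with support $I$, each parameter with
\begin{equation}\label{eq:rule1}
  \frac{\eps}{\kappa_I}\le\alpha<
  \frac12\Big(\min_{i\in I}\frac{|\us_i|}{\sqrt{(G_I^{-1})_{ii}}}-\eps\Big)
\end{equation}
gives $\supp\ua=I$, and
$|\ua_i-\us_i|\le(\eps+2\alpha)\sqrt{(G_I^{-1})_{ii}}$ for $i\in I$. In
particular, every a priori rule with $\alpha\to0$ and $\eps/\alpha\to0$ recovers
the support of every $\us\in\Sigma$ once $\eps>0$ is small enough.
\end{theorem}

\begin{proof}
We verify~\eqref{eq:key} for $d_J=2\kappa_J$. If
$\kappa_J\le\frac{\sqrt3}{2}\kappa_I$, then
$d_J^2+\kappa_I^2\le4\kappa_I^2=d_I^2$. Otherwise
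$\kappa_I<\frac{2}{\sqrt3}\kappa_J$, and since $I\cap J\subsetneq J$,
\[
  \sqrt{d_J^2+\kappa_I^2}+\kappa_I<2\sqrt3\,\kappa_J<4\kappa_J
  \le2\sigma_J\kappa_{I\cap J}=\sigma_Jd_{I\cap J}.
\]
Lemma~\ref{lem:key} applies with $d=2$. It yields the upper bound for $R_\kappa$
and also $R_\kappa(z_{I,i})\le2\norm{Kz_{I,i}}$. The rest follows from
proposition~\ref{prop:R}, theorem~\ref{thm:basic} and~\eqref{eq:z}.
\end{proof}

For supports of bounded size we can take all weights equal to one, keep the
noise model of theorem~\ref{thm:LST}, and obtain a penalty equivalent to the
$\ell^1$ norm. Let
\[
  \gamma=\inf\Big\{\frac{\norm{Kv}}{\none{v}}:\ 0\ne v\in\Sigma-\Sigma\Big\},
  \qquad M=\sup_j\norm{Ke_j},\qquad \sigma=\frac{\gamma}{M}\le1 .
\]
If $\gamma>0$, define the increasing sequence
\[
  \lambda_0=0,\qquad
  \lambda_{k+1}=\frac{\sqrt{1+\lambda_k^2}+\sqrt{1-\sigma^2}}{\sigma}.
\]
From $\lambda_{k+1}\le(\lambda_k+2)/\sigma$ we get $\lambda_s\le2s\,\sigma^{-s}$.

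\begin{theorem}[Uniform exact recovery without the ERC]\label{thm:uniform}
Let $|I|\le s$ for all $I\in\cI$, and let $\gamma>0$.
\begin{enumerate}
\item[(a)] In the model \textup{(N2)}, $R(u)\le\lambda_s\norm{Ku}$ for
$u\in\Sigma$.
\item[(b)] In the model \textup{(N1)}, the number $\Lambda=\sup_jR(e_j)$
satisfies $\Lambda\le\lambda_s/\sigma$, and
\[
  \none{u}\le R(u)\le\Lambda\none{u}\qquad(u\in\ell^2).
\]
Let $0\ne\us\in\Sigma$, $I=\supp\us$, $m=\min_{i\in I}|\us_i|$ and
$|\eta|\le\delta$. If
\begin{equation}\label{eq:newERC}
  (1+\Lambda)\,\frac{\delta}{m}\,\Ginv<1,
\end{equation}
then there are parameters with
\begin{equation}\label{eq:rule2}
  \delta<\alpha<\frac1\Lambda\Big(\frac{m}{\Ginv}-\delta\Big).
\end{equation}
For each of them, $T_\alpha$ with $\Phi=R$ has exactly one minimizer in $\ell^2$,
and this minimizer has the support and the signs of $\us$. Moreover
$\Ginv\le\gamma^{-2}$, so that $\cI$ is recovered uniformly.
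\end{enumerate}
\end{theorem}

\begin{proof}
Let $I,J\in\cI$, $u\in X_J$ and $y\in X_I$. Then
\[
  \norm{Ku-Ky}\ge\gamma\none{P_{J\setminus I}u}
  \ge\sigma\norm{KP_{J\setminus I}u}\ge\sigma\dist(Ku,V_{I\cap J}),
\]
so $\sigma_J\ge\sigma$. Take $\kappa_J=1$ and $d_J=\lambda_{s-|J|}$. If
$J\not\subset I$, then $|I\cap J|\le|J|-1$ and
\[
  \sigma d_{I\cap J}-\sqrt{1-\sigma^2}
  \ge\sigma\lambda_{s-|J|+1}-\sqrt{1-\sigma^2}=\sqrt{1+d_J^2}.
\]
Lemma~\ref{lem:key} gives (a).

If $u^0=e_j$, every increment $u^{k-1}-u^k$ in~\eqref{eq:R} lies in
$\Sigma-\Sigma$, so its $\ell^1$ norm is at most
$\gamma^{-1}\norm{K(u^{k-1}-u^k)}$. By (a), $\Lambda\le\lambda_sM/\gamma$. The
inequality $R\le\Lambda\none{\cdot}$ follows on $\ell^0$ from subadditivity and
on $\ell^2$ from lower semicontinuity. The lower bound is part of
proposition~\ref{prop:R}. Now theorem~\ref{thm:basic} applies with $\kappa=1$,
and the right-hand side of~\eqref{eq:error} is at most
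$(\delta+\alpha\Lambda)\Ginv<m$. It also gives $\ua=0$ if $\us=0$ and
$\alpha>\delta$. Finally, $z=z_{I,i}$ satisfies
$\gamma^2\none{z}^2\le\norm{Kz}^2=z_i\le\none{z}$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[a)] Unlike~\eqref{eq:eERC}, condition~\eqref{eq:newERC} always holds for
small noise. Unlike in~\eqref{eq:LSTrule}, the lower bound in~\eqref{eq:rule2}
does not involve the unknown support.
\item[b)] If $\theta=\sup_{I\in\cI}\theta_I<1$, then propositions~\ref{prop:l1}
and~\ref{prop:R} give $\Lambda\le(1+\theta)/(1-\theta)$. Inserting this bound
into~\eqref{eq:newERC} produces exactly the $\eps$ERC with $\theta$ in place of
$\theta_I$.
\item[c)] The proof of (b) uses injectivity only on $\Sigma-\Sigma$, and it works
for finite index sets as well. It thus covers $s$-sparse vectors for every
matrix in which any $2s$ columns are linearly independent.
\item[d)] In the model (N2), the functional $\Phi_B$ from~\eqref{eq:PhiB} has the
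same recovery guarantees as those derived for $R_\kappa$ from
lemma~\ref{lem:key}. Its dual description has one second order cone constraint
for each member of $\cI$, as for the latent group norms of~\cite{OJV}. What makes
it work is the choice of the radii.
\end{enumerate}
\end{remark}

The penalty of theorem~\ref{thm:general} need not be coercive. Adding a small
$\ell^1$ term gives a method which regularizes the equation on all of $\ell^1$
and still recovers every finite support.

\begin{corollary}[Convergence in $\ell^1$ and in $\ell^0$]\label{cor:conv}
Assume the \emph{range condition}
\begin{equation}\label{eq:range}
  \text{for every $j\in\Z$ there is $f_j\in\HH$ with }K^*f_j=e_j .
\end{equation}
Then the angle condition holds for the class of all finite sets. Let $R_\kappa$
be the corresponding penalty from theorem~\ref{thm:general}, and let
$\alpha=\alpha(\eps)$ satisfy $\eps/\alpha\to0$ and $\alpha^2/\eps\to0$. For all
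data, the functional
\[
  \tfrac12\norm{Ku-g^\eps}^2+\alpha R_\kappa(u)+\eps\none{u}
\]
has a unique minimizer $u^\eps\in\ell^2$. For every $\us\in\ell^1$ we have
$u^\eps\to\us$ in $\ell^1$. For every $\us\in\ell^0$ we have
$\supp u^\eps=\supp\us$ for small $\eps$, and $\none{u^\eps-\us}=O(\alpha)$.
\end{corollary}

\begin{proof}
For $u\in X_J$, $y\in X_I$ and $j\in J\setminus I$ we have
$u_j=\ip{f_j}{Ku-Ky}$. Hence
\[
  \dist(Ku,V_{I\cap J})\le\sum_{j\in J\setminus I}|u_j|\norm{Ke_j}
  \le\Big(\sum_{j\in J}\norm{f_j}\norm{Ke_j}\Big)\dist(Ku,V_I),
\]
which is the angle condition with an explicit constant.

The functional is weakly lower semicontinuous and coercive on $\ell^2$, and $K$
is injective by~\eqref{eq:range}. So $u^\eps$ exists and is unique. Put
$t=\norm{K(u^\eps-\us)}$. Comparison of the values at $u^\eps$ and $\us$ gives
\[
  \tfrac12t^2-(\eps+\sqrt5\,\alpha)t+\eps\none{u^\eps}\le\eps\none{\us}.
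\]
Thus $t\to0$ and
$\none{u^\eps}\le\none{\us}+(\eps+\sqrt5\,\alpha)^2/(2\eps)=\none{\us}+o(1)$.
By~\eqref{eq:range}, $u^\eps\to\us$ in every coordinate. Together with the bound
on the norms, this implies convergence in $\ell^1$.

Let $I=\supp\us$ be finite and $F=\sum_{i\in I}\norm{f_i}$. For every $u$,
\[
  \none{Q_Iu}\le\none{P_Iu}+\none{P_I(Q_Iu-u)}\le\none{u}+F\norm{K(u-Q_Iu)} .
\]
Hence $\Phi=R_\kappa+(\eps/\alpha)\none{\cdot}$ satisfies the refitting
inequality for $(I,\kappa_I/2)$ as soon as $F\eps/\alpha\le\kappa_I/2$.
Theorem~\ref{thm:basic} completes the proof.
\end{proof}

\section{Relations between recovery conditions and the range condition}
\label{sec:relations}

We now show that the hypotheses of section~\ref{sec:main} are necessary and that
the refitting length is the best penalty. In the first result the parameter may
depend on the data and even on the solution.

\begin{theorem}[Angle condition $\Leftrightarrow$ exact recovery]\label{thm:char}
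For a support class $\cI$ the following are equivalent.
\begin{enumerate}
\item[(i)] The angle condition holds.
\item[(ii)] There is a convex $\Phi:\ell^0\to\R$ with the following property. For
every $\us\in\Sigma$ there is a parameter choice $\alpha=\alpha(\eps,g^\eps)>0$,
with $\alpha(\eps,K\us)\to0$ as $\eps\to0$, such that $\ua$ exists and has the
support of $\us$ whenever $\eps$ is small and $\norm{g^\eps-K\us}\le\eps$.
\end{enumerate}
If $\cI$ consists of all finite sets, both are equivalent to the range
condition~\eqref{eq:range}.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:general} shows that (i) implies (ii). Assume (ii). We first
prove
\begin{equation}\label{eq:mono}
  \Phi(u)\ge\Phi(Q_Iu)\qquad(u\in\ell^0,\ I\in\cI).
\end{equation}
Let $\supp y=I$. For the exact data $Ky$ there are parameters $\alpha_n\to0$
whose minimizers $y^n$ lie in $X_I$. Condition~\eqref{eq:opt}, followed by the
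subgradient inequality for $\Phi|_{X_I}$ at $y$, gives
\[
  \norm{K(y-y^n)}^2\le\alpha_n\big(\Phi(y)-\Phi(y^n)\big)
  \le C\alpha_n\norm{K(y-y^n)} .
\]
Hence $y^n\to y$. If $v\in\ell^0$ and $Kv\perp V_I$, then~\eqref{eq:opt} also
gives $\Phi(y^n+v)\ge\Phi(y^n)$. A finite convex function is continuous on finite
dimensional subspaces, so $\Phi(y+v)\ge\Phi(y)$. By density this holds for all
$y\in X_I$, which is~\eqref{eq:mono}.

From~\eqref{eq:mono} and~\eqref{eq:split} with $\eta=0$ we conclude that, for
data in $V_I$ and for every $\alpha>0$, the minimizer over $\ell^0$ lies in $X_I$.

Suppose now that $\sigma_J=0$. Then there are $I_n\in\cI$ and unit vectors
$x_n\in V_J$ with $x_n\perp V_{I_n\cap J}$ and $\dist(x_n,V_{I_n})\to0$. Passing
to a subsequence, we may assume that $I_n\cap J=L$ is constant and that
$x_n\to x$. Write $x=K\us$ with $\us\in X_J$. Since $x$ is a unit vector
orthogonal to $V_L$, the support of $\us$ is not contained in $L$. The data
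$\Pi_{I_n}x$ converge to $x$. By (ii), for large $n$ and a suitable $\alpha$,
their minimizer has the support of $\us$. But this minimizer lies in $X_{I_n}$.
Hence $\supp\us\subset I_n\cap J=L$, a contradiction.

Finally let $\cI$ consist of all finite sets. By corollary~\ref{cor:conv},
\eqref{eq:range} implies (i). Conversely, $\sigma_{\{j\}}>0$ means that $Ke_j$ is
not in the closed span of the other $Ke_i$. A multiple of its component
orthogonal to that span serves as $f_j$.
\end{proof}

\begin{remark}
Condition~\eqref{eq:range} was used by Burger, Flemming and Hofmann~\cite{BFH} to
derive convergence rates for $\ell^1$ regularization. For that purpose it was
later found to be dispensable, as injectivity suffices~\cite{FG}. For exact
recovery it is the precise requirement. For instance, the operator
$(Ku)_j=u_j-u_{j-1}$ on $\ell^2$ is injective, but $K^*f=e_0$ would force $f$ to
be a step function, which is not in $\ell^2$. So for this operator no convex
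penalty recovers all finite supports.
\end{remark}

The hypothesis of theorem~\ref{thm:uniform} is necessary even if arbitrary
methods are allowed.

\begin{proposition}[Uniform recovery $\Rightarrow$ $\gamma>0$]\label{prop:anymethod}
If $|I|\le s$ for all $I\in\cI$ and $\gamma=0$, then no method recovers $\cI$
uniformly, in either noise model.
\end{proposition}

\begin{proof}
Choose $v^n$ with $\none{v^n}=1$, $Kv^n\to0$ and $\supp v^n\subset I_n\cup J_n$,
where $I_n,J_n\in\cI$. List the nonzero entries of $v^n$, padded with zeros, as a
vector in $\R^{2s}$, and pass to a subsequence along which these vectors
converge. Delete the entries whose limit is zero. The modified $v^n$ are nonzero
for large $n$, still satisfy $Kv^n\to0$, and their nonzero entries have modulus
at least some $c>0$. Given $m$, the vectors $(m/c)P_{I_n}v^n$ and
$-(m/c)P_{J_n\setminus I_n}v^n$ lie in $\Sigma$, have different supports, and have
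nonzero entries of modulus at least $m$. Their images differ by
$(m/c)Kv^n\to0$. So at any positive noise level they can produce the same data.
\end{proof}

For the quantitative converses we need the identity
\begin{equation}\label{eq:dual}
  p(v)=\sup\{\ip{\eta}{Kv}:|\eta|\le1\}\qquad(v\in\ell^0).
\end{equation}
It always holds in the model (N2). In the model (N1) it holds if $K$ is injective
on $\ell^1$. Indeed, $\rg K^*$ is then dense in $c_0$ by the Hahn--Banach theorem,
so $K^*\eta$ can approximate the sign vector of $v$ uniformly.

From now on we absorb the parameter into the penalty and write $\Psi=\alpha\Phi$.
We say that $\Psi$ \emph{creates no false entries} on $I$ at the level $\delta$
if, for all $\us\in X_I$ and $|\eta|\le\delta$, the minimizer over $\ell^0$ exists
and lies in $X_I$.

We use one construction three times. Let $y\in X_I$, and let $w\in V_I$
\emph{represent a subgradient} at $y$, meaning that
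$\Psi(x)\ge\Psi(y)+\ip{w}{K(x-y)}$ for all $x\in X_I$. Such a $w$ always exists.
Given $\eta$, define $\us\in X_I$ by
\begin{equation}\label{eq:construct}
  K\us=Ky+w-\Pi_I\eta .
\end{equation}
Then $g^\eps-Ky=w+(\Id-\Pi_I)\eta$. By~\eqref{eq:opt}, $y$ is the unique minimizer
over $X_I$ for these data.

\begin{lemma}[Necessity of the refitting inequality]\label{lem:nec}
Assume~\eqref{eq:dual} and let $\delta>0$. A penalty $\Psi$ creates no false
entries on $I$ at the level $\delta$ if and only if it satisfies the refitting
inequality for $(I,\delta)$ on $\ell^0$. If $\Psi$ is a seminorm, both statements
already follow if, for some $m$, the minimizer exists and lies in $X_I$ for all
$|\eta|\le\delta$ and all $\us\in X_I$ with $|\us_i|\ge m$, $i\in I$.
\end{lemma}

\begin{proof}
The refitting inequality is sufficient by~\eqref{eq:split}, because a minimizer
over $X_I$ exists. For necessity, fix $y\in X_I$ and $\eta$ with
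$|\eta|\le\delta$, and use~\eqref{eq:construct}. If there are no false entries,
$y$ is the minimizer over $\ell^0$. Then~\eqref{eq:opt} gives
\begin{equation}\label{eq:nec}
  \Psi(y+v)\ge\Psi(y)+\ip{\eta}{Kv}\qquad(v\in\ell^0,\ Kv\perp V_I).
\end{equation}
The supremum over $\eta$ yields the refitting inequality.

Let $\Psi$ be a seminorm and $\supp y=I$. The same $w$ represents a subgradient at
$ty$ for all $t>0$. If $y$ is replaced by $ty$ in~\eqref{eq:construct} and $t$ is
large, then $|\us_i|\ge m$ for all $i\in I$. The weaker hypothesis therefore
gives~\eqref{eq:nec} for the pair $(ty,tv)$. Dividing by $t$ gives it for $(y,v)$,
and continuity extends it to all $y\in X_I$.
\end{proof}

\begin{theorem}[Optimality of the refitting length]\label{thm:optimal}
Assume~\eqref{eq:dual} and let $\delta>0$. Call a convex $\Psi:\ell^0\to\R$
admissible if it creates no false entries on any $I\in\cI$ at the level $\delta$.
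Every seminorm which recovers $\cI$ at some levels $(\delta,m)$ is admissible.
Admissible penalties exist if and only if $R$ is finite on $\ell^0$. In this case
put
\[
  m_{I,i}=\delta\big(p(z_{I,i})+R(z_{I,i})\big)\qquad(i\in I\in\cI).
\]
\begin{enumerate}
\item[(a)] The penalty $\delta R$ is admissible. For $\us\in X_I$ and
$|\eta|\le\delta$, its error in the coordinate $i$ is at most $m_{I,i}$.
\item[(b)] Every admissible $\Psi$ satisfies $\Psi-\Psi(0)\ge\delta R$. For every
$t<m_{I,i}$ there are $\us\in X_I$ with $\us_i>t$ and $\eta$ with
$|\eta|\le\delta$ for which the minimizer with penalty $\Psi$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
The statement on seminorms follows from lemma~\ref{lem:nec}. If $R$ is finite on
$\ell^0$, then (a) is theorem~\ref{thm:basic}. Let $\Psi$ be admissible. By
lemma~\ref{lem:nec}, $(\Psi-\Psi(0))/\delta$ satisfies the refitting inequality
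for all pairs $(I,1)$, and the case $I=\emptyset$ shows that it is nonnegative.
By proposition~\ref{prop:R} it dominates $R$, so $R$ is finite on $\ell^0$.

Let $z=z_{I,i}$. By the Hahn--Banach theorem there is $w\in V_I$ with
$\ip{w}{Kx}\le\delta R(x)$ for $x\in X_I$, with equality at $x=z$. This $w$
represents a subgradient of $\Psi$ at $y=0$. For $\us$ from~\eqref{eq:construct}
the minimizer is therefore zero, while by~\eqref{eq:z}
\[
  \us_i=\ip{K\us}{Kz}=\delta R(z)-\ip{\eta}{Kz}.
\]
By~\eqref{eq:dual}, the supremum of the right-hand side over $|\eta|\le\delta$ is
$m_{I,i}$.
\end{proof}

The same construction determines the limits of the $\ell^1$ penalty.

\begin{corollary}[Sharpness of the $\eps$ERC for the $\ell^1$ norm]\label{cor:sharp}
Let $K$ be injective on $\ell^1$, let $I\neq\emptyset$ be finite, and let
$\alpha,\delta,m>0$. Suppose that in the model \textup{(N1)} the penalty
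$\alpha\none{\cdot}$ gives exact recovery for all $|\eta|\le\delta$ and all
$\us\in X_I$ with $\min_{i\in I}|\us_i|\ge m$. Then $\theta_I<1$, and
\eqref{eq:eERC} and~\eqref{eq:LSTrule} hold with $\le$ in place of $<$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:nec} and the proof of proposition~\ref{prop:l1} give
$\delta(1+\theta_I)\le\alpha(1-\theta_I)$. Suppose that
$m<(\alpha+\delta)\none{z}$ for some $z=z_{I,i}$. Choose $\xi\in X_I$ with entries
$\pm1$ on $I$ and $\ip{\xi}{z}=\none{z}$, and choose $w\in V_I$ with
$P_IK^*w=\alpha\xi$. Then $w$ represents a subgradient at $y=t(\xi-\xi_ie_i)$ for
every $t>0$. The vector $\us$ from~\eqref{eq:construct} satisfies
$\us_i=\alpha\none{z}-\ip{\eta}{Kz}$, which exceeds $m$ for a suitable $\eta$.
Its other entries on $I$ exceed $m$ in modulus if $t$ is large. By assumption the
minimizer has support $I$. It must then equal $y$, although $y_i=0$. This
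contradiction shows $(\alpha+\delta)\Ginv\le m$. Finally,
$1-\theta_I\ge2\delta/(\alpha+\delta)\ge2(\delta/m)\Ginv$.
\end{proof}

\begin{remark}
The refitting length can be better by an arbitrarily large factor even when the
ERC holds. Let the $Ke_j$ be orthonormal, except that
$\ip{Ke_1}{Ke_2}=\mu\in(0,1)$. Let $\cI$ consist of $I=\{1,2\}$, the singletons and
$\emptyset$, and use (N1). By corollary~\ref{cor:sharp} for $\{1\}$ and for $I$, a
multiple of the $\ell^1$ norm can recover $\cI$ at the levels $(\delta,m)$ only if
\[
  m\ge\frac{2\delta}{(1-\mu)^2}.
\]
A nontrivial refit takes $e_1$ to $\mu e_2$ at the cost $1+\mu$, or to $0$ at the
cost $1$, and likewise for $e_2$. Hence $R(e_1)=(1+\mu)/(1-\mu)$. It takes
$z_{I,1}=(e_1-\mu e_2)/(1-\mu^2)$ to $e_1$ at the cost $\mu/(1-\mu)$, or to $0$ at
the cost $1/(1-\mu)$. Hence $R(z_{I,1})=(1+2\mu)/(1-\mu)$. So $\delta R$ recovers
$\cI$ as soon as
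\[
  m>\frac{2\delta(1+\mu)}{1-\mu}.
\]
\end{remark}

The qualitative results can be summarized in two diagrams. For every support
class,
\[
  \text{ERC for all }I\in\cI\quad\Rightarrow\quad\text{angle condition}
  \quad\Leftrightarrow\quad
  \begin{array}{c}\text{exact recovery at small noise}\\
  \text{with some convex penalty,}\end{array}
\]
and for supports of bounded size,
\[
  \begin{array}{c}\text{uniform recovery}\\ \text{by some method}\end{array}
  \quad\Leftrightarrow\quad\gamma>0\quad\Leftrightarrow\quad
  \begin{array}{c}\text{uniform recovery by~\eqref{eq:T} with}\\
  \text{a norm equivalent to }\none{\cdot}.\end{array}
\]
Remark~\ref{rem:fail} below shows that the first implication cannot be reversed.

\section{Application to deconvolution on thin grids}\label{sec:application}

Let $\varphi\in L^2(\R^n)$ have norm one, and let $\varphi_x$ be its translate by
$x\in\R$ along the first axis. For a grid width $0<\Delta\le1$ we set
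\[
  Ke_j=\varphi_{j\Delta}
\]
and assume that this defines a bounded operator. This is the case for Gaussians.
It is also the case for the holograms of droplet jets in~\cite[section 6]{LST},
where $\varphi$ is the image of the indicator function of a disk under a bounded
Fourier multiplier. The guarantee given there requires a sufficiently large
distance between the droplets.

Let $\cI_s$ be the class of all sets with at most $s$ elements. For $\rho>0$ let
$\cI_{s,\rho}$ consist of those $I\in\cI_s$ with $|i-j|\Delta\ge\rho$ for distinct
$i,j\in I$. Below, $c$ and $C$ denote positive constants which depend only on
$\varphi$, $s$ and $\rho$. If $\varphi\in H^1(\R^n)$, we use the divided
differences
\[
  D(x,y)=\frac{\varphi_y-\varphi_x}{y-x}\quad(x\ne y),\qquad
  D(x,x)=\frac{d}{dx}\varphi_x ,
\]
which depend continuously on $(x,y)$ in $L^2$.

\begin{proposition}\label{prop:conv}
\begin{enumerate}
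\item[(a)] The operator $K$ has the FBI property, and $\gamma>0$ for the class
$\cI_s$. Hence theorem~\ref{thm:uniform} gives uniform exact recovery for every
$s$ and every grid, without any separation.
\item[(b)] If $\varphi\in H^1(\R^n)$, then for the class $\cI_{s,\rho}$ we have
$\gamma\ge c\Delta$, and $\norm{Ku}\ge c\none{u}$ for $u\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that for every $N$ and $r>0$ there is $c_0>0$ such that
\begin{equation}\label{eq:cluster}
  \Big\|\sum_{k=1}^N\big(a_k\varphi_{x_k}+b_kD(x_k,y_k)\big)\Big\|
  \ge c_0\sum_{k=1}^N(|a_k|+|b_k|)
\end{equation}
whenever $|x_k-y_k|\le r$ and the sets $\{x_k,y_k\}$ have mutual distances at
least $r$. If $\varphi$ is only in $L^2$, the terms with $b_k$ are omitted.

Otherwise there is a sequence of such sums which tends to zero and has
$\sum_k(|a_k|+|b_k|)=1$. Along a subsequence, all $a_k$, $b_k$ and $y_k-x_k$
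converge, and all $x_k-x_l$ converge in $[-\infty,\infty]$. Choose $l$ such that
the limit of $(a_l,b_l)$ is nonzero, and translate so that $x_l=0$. The terms with
$|x_k|\to\infty$ tend weakly to zero, and the others converge in norm. In the
limit we get a vanishing sum of the same form, with disjoint sets $\{x_k,y_k\}$
and with coefficients which are not all zero. Its Fourier transform is
$\hat\varphi(\omega)E(\omega_1)$, where $E$ is a nonzero exponential polynomial.
The zeros of $E$ are isolated, so $\varphi=0$. This contradiction
proves~\eqref{eq:cluster}.

Part (a) follows with $r=\Delta$ and $y_k=x_k$, and the second claim of (b) with
$r=\rho$ and $y_k=x_k$. Now let $v$ be supported in $I\cup J$ with
$I,J\in\cI_{s,\rho}$. Each point of $\Delta(I\cup J)$ has at most one other point
of this set at distance less than $\rho/2$, because among three points two belong
to the same set $\Delta I$ or $\Delta J$. So the points form at most $2s$ groups
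$\{x_k,y_k\}$ as in~\eqref{eq:cluster}, with $r=\rho/2$. Write $Kv$ in that form,
with $y_k=x_k$ and $b_k=0$ for single points. Since distinct grid points have
distance at least $\Delta$,
\[
  \none{v}\le\sum_k\Big(|a_k|+\frac2\Delta|b_k|\Big)
  \le\frac{2}{c_0\Delta}\norm{Kv}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:optimal} reduces the search for the best recovery threshold to
an estimate of $R$. For separated spikes this gives the exact order in $\Delta$.

\begin{theorem}[Recovery threshold on thin grids]\label{thm:grid}
Let $\varphi\in H^1(\R^n)$, $s\ge1$ and $\rho,\eps>0$. Consider the class
$\cI_{s,\rho}$ in the model \textup{(N2)}.
\begin{enumerate}
\item[(a)] The penalty $\eps R$ recovers $\cI_{s,\rho}$ at the levels
$(\eps,\,C\eps\Delta^{-s})$.
\item[(b)] Let the autocorrelation $x\mapsto\ip{\varphi}{\varphi_x}$ be real
analytic, as it is for Gaussian and for band-limited kernels, and let $\Delta$ be
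small enough. If a seminorm recovers $\cI_{s,\rho}$ at the levels $(\eps,m)$, then
$m\ge c\,\eps\Delta^{-s}$. More generally, every convex penalty which creates no
false entries on $\cI_{s,\rho}$ at the level $\eps$ returns zero for some single
spike of height at least $c\,\eps\Delta^{-s}$ and some $\norm{\eta}\le\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $z=z_{I,i}$. Proposition~\ref{prop:conv} gives
$\norm{Kz}^2=z_i\le\none{z}\le C\norm{Kz}$, so $\norm{Kz}\le C$. It also gives
$\sigma=\gamma\ge c\Delta$. By theorem~\ref{thm:uniform}(a), $R$ is finite on
$\ell^0$ and $R(z)\le C\Delta^{-s}$. Now apply theorem~\ref{thm:basic}.

(b) We have $z_{\{0\},0}=e_0$. By theorem~\ref{thm:optimal} it suffices to show
\begin{equation}\label{eq:lower}
  R(e_0)\ge c\Delta^{-s}.
\end{equation}
The idea is to move one spike back and forth between neighbouring grid points.
Each move loses a fraction of order $\Delta^2$ of its height and creates a new
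spike of relative height of order $\Delta$, to which the same procedure applies.

\emph{Choice of the positions.} We choose $0=x_1<\dots<x_s$ inductively and
independently of $\Delta$. Given $x_1,\dots,x_k$, let $h_k$ be the component of
$D(x_k,x_k)$ orthogonal to $\varphi_{x_1},\dots,\varphi_{x_k}$.
By~\eqref{eq:cluster}, $h_k\ne0$. The function $x\mapsto\ip{h_k}{\varphi_x}$ is a
linear combination of translates of the autocorrelation and of its derivative,
so it is analytic. Its derivative at $x_k$ equals $\norm{h_k}^2>0$. Hence there is
$x_{k+1}\ge x_k+2\rho$ with
\begin{equation}\label{eq:nondeg}
  \ip{h_k}{\varphi_{x_{k+1}}}\ne0 .
\end{equation}
Let $\nu_k>0$ be the distance of $\varphi_{x_k}$ from the span of
$\varphi_{x_1},\dots,\varphi_{x_{k-1}}$.

Put $A_k=\{\lfloor x_k/\Delta\rfloor,\lfloor x_k/\Delta\rfloor+1\}$. If
$\Delta\le\rho/2$, every subset of $A_1\cup\dots\cup A_s$ with at most one element
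from each $A_k$ belongs to $\cI_{s,\rho}$. A \emph{pair of level $k$} is a pair
$(L,i)$ in which $L$ consists of one element from each of $A_1,\dots,A_{k-1}$ and
$i\in A_k$. For such a pair let
\[
  q(L,i)=\frac{(\Id-\Pi_L)Ke_i}{\norm{(\Id-\Pi_L)Ke_i}} .
\]

\emph{Angles.} Let $i'$ be the other element of $A_k$, and put
$L'=L\cup\{i'\}$, $q=q(L,i)$ and $q'=q(L,i')$. If $k<s$, choose $j\in A_{k+1}$ and
put $q''=q(L',j)$. As $\Delta\to0$, the points of $\Delta A_l$ tend to $x_l$.
Since the $\varphi_{x_l}$ are linearly independent, $\Pi_L$ and $\Pi_{L'}$ converge
in norm to the projections onto the corresponding spans. Therefore
\begin{align*}
  q-\ip{q}{q'}q'&=\frac{(\Id-\Pi_{L'})(Ke_i-Ke_{i'})}{\norm{(\Id-\Pi_L)Ke_i}}
   =\pm\Delta\Big(\frac{h_k}{\nu_k}+o(1)\Big),\\
  \ip{q}{q''}&=\frac{\ip{q-\ip{q}{q'}q'}{Ke_j}}{\norm{(\Id-\Pi_{L'})Ke_j}}
   =\pm\Delta\Big(\frac{\ip{h_k}{\varphi_{x_{k+1}}}}{\nu_k\nu_{k+1}}+o(1)\Big).
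\end{align*}
The number of pairs does not depend on $\Delta$. With~\eqref{eq:nondeg} we obtain,
for small $\Delta$ and all pairs,
\begin{equation}\label{eq:angles}
  |\ip{q}{q'}|\ge1-C\Delta^2,\qquad \norm{q-\ip{q}{q'}q'}\ge c\Delta,\qquad
  |\ip{q}{q''}|\ge c\Delta\quad(k<s).
\end{equation}

\emph{Recursion.} Define $\tilde R$ on $K\ell^0$ by $\tilde R(Ku)=R(u)$. It is
finite, and the refitting inequality reads
$\tilde R(x)\ge\tilde R(\Pi_Jx)+\norm{x-\Pi_Jx}$. Let
\[
  \mu_k=\inf\frac{\tilde R(y+\tau q(L,i))-\tilde R(y)}{|\tau|},
\]
where the infimum is taken over all pairs $(L,i)$ of level $k$, all $y\in V_L$ and
all $\tau\ne0$. The choice $J=L$ shows $1\le\mu_k<\infty$. For $k<s$ we take
$J=L'\cup\{j\}$, so that $V_J$ is the orthogonal sum of $V_L$, $\R q'$ and
$\R q''$. This gives
\begin{align*}
  \tilde R(y+\tau q)
  &\ge\tilde R\big(y+\tau\ip{q}{q'}q'+\tau\ip{q}{q''}q''\big)\\
  &\ge\tilde R\big(y+\tau\ip{q}{q'}q'\big)+\mu_{k+1}|\tau\ip{q}{q''}|\\
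  &\ge\tilde R(y)+\mu_k|\tau\ip{q}{q'}|+\mu_{k+1}|\tau\ip{q}{q''}| .
\end{align*}
For $k=s$ we take $J=L'$ and get
\[
  \tilde R(y+\tau q)\ge\tilde R(y)+\mu_s|\tau\ip{q}{q'}|
  +|\tau|\,\norm{q-\ip{q}{q'}q'} .
\]
Set $\mu_{s+1}=1$. In both cases~\eqref{eq:angles} yields
$\mu_k\ge(1-C\Delta^2)\mu_k+c\Delta\mu_{k+1}$, that is,
$\mu_k\ge(c/C)\Delta^{-1}\mu_{k+1}$. Since $q(\emptyset,0)=Ke_0$, we have
$R(e_0)\ge\mu_1$, and~\eqref{eq:lower} follows.
\end{proof}

\begin{remark}\label{rem:fail}
In the situation of part (b) with $s\ge2$, no multiple of the $\ell^1$ norm
recovers $\cI_{s,\rho}$ at any levels. This is the instability analysed by Duval
and Peyr\'e~\cite{DP}, and here it can be seen directly. Take
$I=\{0,\lfloor x_2/\Delta\rfloor\}$. Let $(\zeta_1,\zeta_2)$ be the coefficients of
the projection of $D(0,0)$ onto $\spa\{\varphi_0,\varphi_{x_2}\}$. As
$\norm{\varphi_x}$ is constant, $D(0,0)=h_1$, so $(\zeta_1,\zeta_2)\neq0$
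by~\eqref{eq:nondeg}. Now
\[
  \none{Q_Ie_{\pm1}}=1\pm\Delta\zeta_1+\Delta|\zeta_2|+o(\Delta),
\]
which exceeds $1$ for one of the two signs if $\Delta$ is small. Thus
$\theta_I>1$, and the necessary condition of lemma~\ref{lem:nec} fails.
\end{remark}

\begin{remark}
Since $\sigma\ge c\Delta$, estimate~\eqref{eq:lower} shows that the exponent $s$
in the bound $R(u)\le2s\,\sigma^{-s}\norm{Ku}$ from theorem~\ref{thm:uniform}(a)
cannot be lowered. It also quantifies what combinatorial methods gain. Any
$u\in\Sigma$ with $\norm{Ku-g^\eps}\le\eps$ satisfies
$\none{u-\us}\le2\eps/\gamma$. A sparsest such $u$ therefore has the correct
support as soon as $m>C\eps/\Delta$. The best seminorm needs a signal which is
larger by a factor of order $\Delta^{1-s}$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

For injective operators, the $\eps$ERC of~\cite{LST} describes, up to the case of
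equality, what the $\ell^1$ penalty achieves in the worst case with an a priori
parameter. Convex Tikhonov regularization achieves much more. With the refitting
length as the penalty, exact recovery holds under conditions which are also
necessary: a positive lower bound on differences for uniform recovery of
supports of bounded size, and the range condition for the recovery of all finite
supports. Among the convex penalties without false entries, the refitting length
has the smallest worst-case error.

Two questions remain open. The first is computational: one would like to know
structured operators for which some penalty satisfying the refitting inequality
can be evaluated efficiently although the ERC fails. The second concerns the
worst-case nature of our thresholds. The lower bound in theorem~\ref{thm:grid}
uses spikes of very different heights, and we do not know the best threshold if
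the ratio of the heights is bounded or if the noise is random.

\begin{thebibliography}{99}
\small

\bibitem{AD} A.~Argyriou and F.~Dinuzzo. A unifying view of representer theorems.
In \emph{Proc. 31st International Conference on Machine Learning}, 2014.

\bibitem{Bellec} P.~C. Bellec. The noise barrier and the large signal bias of the
Lasso and other convex estimators. arXiv:1804.01230.

\bibitem{BFH} M.~Burger, J.~Flemming and B.~Hofmann. Convergence rates in
$\ell^1$-regularization if the sparsity assumption fails.
\emph{Inverse Problems}, 29:025013, 2013.

\bibitem{CM} M.~Celentano and A.~Montanari. Fundamental barriers to
high-dimensional regression with convex penalties. arXiv:1903.10603.

\bibitem{DDD} I.~Daubechies, M.~Defrise and C.~De~Mol. An iterative thresholding
algorithm for linear inverse problems with a sparsity constraint.
\emph{Comm. Pure Appl. Math.}, 57:1413--1457, 2004.

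\bibitem{DP} V.~Duval and G.~Peyr\'e. Sparse spikes deconvolution on thin grids.
arXiv:1503.08577.

\bibitem{FG} J.~Flemming and D.~Gerth. Injectivity and weak*-to-weak continuity
suffice for convergence rates in $\ell^1$-regularization.
\emph{J. Inverse Ill-Posed Probl.}, 26:85--94, 2018.

\bibitem{Fuchs} J.-J. Fuchs. On sparse representations in arbitrary redundant
bases. \emph{IEEE Trans. Inform. Theory}, 50:1341--1344, 2004.

\bibitem{GOB} E.~Grave, G.~Obozinski and F.~Bach. Trace Lasso: a trace norm
regularization for correlated designs. In \emph{Advances in Neural Information
Processing Systems 24}, 2011.

\bibitem{GT} C.~S. G\"unt\"urk and N.~T. Thao. Unrestricted iterations of relaxed
projections in Hilbert space: Regularity, absolute convergence, and statistics of
displacements. arXiv:1901.07516.

\bibitem{JR} J.~Jia and K.~Rohe. Preconditioning the Lasso for sign consistency.
\emph{Electron. J. Stat.}, 9:1150--1172, 2015.

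\bibitem{KKM} B.~Kirchheim, E.~Kopeck\'a and S.~M\"uller. Do projections stay close
together? \emph{J. Math. Anal. Appl.}, 350:859--871, 2009.

\bibitem{LW} P.-L. Loh and M.~J. Wainwright. Support recovery without incoherence:
A case for nonconvex regularization. \emph{Ann. Statist.}, 45:2455--2482, 2017.

\bibitem{LST} D.~A. Lorenz, S.~Schiffler and D.~Trede. Beyond convergence rates:
Exact recovery with Tikhonov regularization with sparsity constraints.
arXiv:1001.3276.

\bibitem{MY} N.~Meinshausen and B.~Yu. Lasso-type recovery of sparse
representations for high-dimensional data. \emph{Ann. Statist.}, 37:246--270, 2009.

\bibitem{OJV} G.~Obozinski, L.~Jacob and J.-P. Vert. Group Lasso with overlaps: the
latent group Lasso approach. arXiv:1110.0413.

\bibitem{RS} G.-C. Rota and G.~Strang. A note on the joint spectral radius.
\emph{Indag. Math.}, 22:379--381, 1960.

\bibitem{TYR} B.~Tan, A.~Yang and C.~Rush. Spectral dependence of convex
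regularization: Fundamental limits under right-rotationally invariant designs.
arXiv:2608.07432.

\bibitem{TGV} Y.~Traonmilin, R.~Gribonval and S.~Vaiter. A theory of optimal convex
regularization for low-dimensional recovery. arXiv:2112.03540.

\bibitem{Tropp} J.~A. Tropp. Just relax: Convex programming methods for identifying
sparse signals in noise. \emph{IEEE Trans. Inform. Theory}, 52:1030--1051, 2006.

\bibitem{VPF} S.~Vaiter, G.~Peyr\'e and J.~Fadili. Model consistency of partly
smooth regularizers. arXiv:1405.1004.

\bibitem{Wainwright} M.~J. Wainwright. Sharp thresholds for high-dimensional and
noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso).
\emph{IEEE Trans. Inform. Theory}, 55:2183--2202, 2009.

\bibitem{ZY} P.~Zhao and B.~Yu. On model selection consistency of Lasso.
\emph{J. Mach. Learn. Res.}, 7:2541--2563, 2006.

\bibitem{Zou} H.~Zou. The adaptive Lasso and its oracle properties.
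\emph{J. Amer. Statist. Assoc.}, 101:1418--1429, 2006.

\end{thebibliography}

\end{document}
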